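\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\mk}{\mathfrak m}
\newcommand{\inv}{^{-1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\wt}{wt}

\title{Counting parabolic double cosets in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the parabolic double cosets of a finite Coxeter group, each coset being counted once however many pairs of parabolic subgroups produce it. We attach a sign to each presentation of a double coset and deduce a counting formula valid in all finite types. In types $B$ and $D$ the formula can be evaluated in time polynomial in the rank, as was known for the symmetric groups. We also give asymptotic expansions to all orders in types $A$, $B$ and $D$. In type $A$ the second term proves a conjecture of Browning.
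\end{abstract}
\maketitle

\section{Introduction}

\subsection{Double cosets and their presentations}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $W_I$ be the subgroup generated by $I\subset S$. A \emph{parabolic double coset} is a subset of $W$ of the form $C=W_IwW_J$. The pair $(I,J)$ is called a \emph{presentation} of $C$. For finite $W$ we put
\[
p(W)=\#\{\text{parabolic double cosets in }W\},\qquad
\tilde p(W)=\sum_{I,J\subset S}|W_I\backslash W/W_J|.
\]
The number $\tilde p(W)$ is given by Burnside's lemma. The number $p(W)$ is harder to find, because one coset may have many presentations.

\begin{ex}\label{ex.B2}
Let $W$ be of type $B_2$. It has $8$, $12$, $6$ and $1$ parabolic double cosets of sizes $1$, $2$, $4$ and $8$ respectively, so $p(W)=27$. Four of the cosets of size two have three presentations each, and $W$ itself has seven. Thus $\tilde p(W)=41$.
\end{ex}

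The problem of determining $p(W)$ is due to Billey, Konvalinka, Petersen, Slofstra and Tenner \cite{BKPST}. They count the cosets with a given minimal element, which gives $p(W)$ as a sum of $|W|$ terms. Browning \cite{Br} treats the symmetric groups. He gives a formula for $p(S_n)$ that can be evaluated in polynomial time, and proves the conjecture of \cite{BKPST} that
\begin{equation}\label{eq.browning}
\frac{p(S_n)}{n!}\sim\frac{K_A}{\lambda^{2n}},\qquad\text{where }\lambda=\log 2,\quad K_A=\frac{e^{-\lambda^2/2}}{4\lambda^2}.
\end{equation}
From the values for $n\le 5000$ he conjectures \cite[Section 5.1]{Br} that
\begin{equation}\label{eq.conj}
\frac{\lambda^{2n}\,p(S_n)}{n!}=K_A-\frac{c_A}{n}+O(n^{-2})
\end{equation}
for a constant $c_A\approx 0.1082$. In types $B$ and $D$ we know of no earlier polynomial time formula for $p(W)$, and of no earlier asymptotic formula.

\subsection{A sign rule}

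Let $(I,J)$ be a presentation of $C$ and let $x$ be the element of minimal length in $C$. Consider the subset $K=I\cap xJx\inv$ of $S$. By a \emph{component} of a subset of $S$ we mean a connected component in the Coxeter graph. For a component $X$ of $K$, put $a(X)=1$ if $X$ is a component of $I$, and $b(X)=1$ if $x\inv Xx$ is a component of $J$. Otherwise these numbers are $0$.

\begin{defn}\label{def.sign}
The \emph{sign} of the presentation is
\[
\omega(I,J,C)=\prod_{X}\bigl(1-a(X)-b(X)\bigr)\in\{-1,0,1\},
\]
where $X$ runs over the components of $K$.
\end{defn}

\begin{thm}[Theorem~\ref{thm.sign}]
In any Coxeter system, the signs of the presentations of a parabolic double coset add up to $1$.
\end{thm}

\begin{ex}
We continue Example~\ref{ex.B2} with $C=W$. The presentations $(S,\emptyset)$ and $(\emptyset,S)$ have sign $1$, the presentation $(S,S)$ has sign $-1$, and the other four have sign $0$.
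\end{ex}

For finite $W$ the sign rule gives a formula for $p(W)$ in terms of the faces of the reflection arrangement (Theorem~\ref{thm.finite}). Its terms are products of two face counts, one for each side of the double coset. This separation of the two sides is what makes the formula usable.

\subsection{The classical types}

We write $B_n$ and $D_n$ for the groups of these types.

\begin{thm}[Theorem~\ref{thm.classical}]
The numbers $p(B_n)$ and $p(D_n)$ are given by the explicit formulas \eqref{eq.pB} and \eqref{eq.pD}. They can be computed in time polynomial in $n$.
\end{thm}

\begin{thm}[Theorem~\ref{thm.asymptotic} and Proposition~\ref{prop.second}]\label{thm.introasym}
Each of the sequences
\[
\frac{\lambda^{2n}\,p(S_n)}{n!},\qquad \frac{\lambda^{2n}\,p(B_n)}{2^n\,n!},\qquad \frac{\lambda^{2n}\,p(D_n)}{2^n\,n!}
\]
has an asymptotic expansion to all orders in powers of $1/n$. The constant terms are $K_A$ and
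\[
K_B=\frac{e^{-\lambda^2/4}}{2\lambda^2}\approx 0.92290,\qquad
K_D=(\sqrt2-\lambda)^2K_B\approx 0.47985 .
\]
Moreover, \eqref{eq.conj} holds with
\[
c_A=K_A\Bigl(-\frac{\lambda^2}{2}+\lambda^3+\frac{11\lambda^4}{12}-\frac{\lambda^5}{4}\Bigr)\approx 0.108197 .
\]
\end{thm}

\subsection{Relation to earlier work}

The triples $(I,J,C)$ counted by $\tilde p(W)$ are the faces of Petersen's two-sided Coxeter complex \cite{Pe}. In type $A$ they are contingency tables, and double cosets in type $B$ are enumerated by Schwob \cite{Sch}. The presentations of a single coset are analysed in \cite[Section 3]{BKPST}, which contains the existence of a largest presentation. Our Lemmas~\ref{lem.absorb} and~\ref{lem.sub} belong to that analysis, and we prove them in the form we need.

The plan of counting largest presentations by inclusion--exclusion is Browning's. He carries it out for pairs of weak orders, that is, for pairs of faces in type $A$. Pairs of weak orders were used earlier by Cameron, Prellberg and Stark \cite{CPS} for the asymptotics of incidence matrices. Our formula \eqref{eq.pA} in type $A$ is a variant of \cite[(1)]{Br}, and the constant $K_A$ is his.

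\subsection*{Organization of the paper}

Section~\ref{s.prelim} recalls facts on double cosets and on faces. Section~\ref{s.sign} proves the sign rule. Section~\ref{s.finite} deduces the formula for finite groups, and Section~\ref{s.classical} makes it explicit in the classical types. Section~\ref{s.expansion} establishes the asymptotic expansions, and Section~\ref{s.second} computes the second term in type $A$.

\part{Preliminaries}

\section{Double cosets and faces}\label{s.prelim}

In this section we collect standard facts, for which we refer to \cite[Chapters 1 and 2]{AB}.

\subsection{Minimal elements}

A double coset $C=W_IwW_J$ has a unique element $x$ of minimal length. It is the only element of $C$ with no left descent in $I$ and no right descent in $J$. We have $\ell(ux)=\ell(u)+\ell(x)$ for $u\in W_I$, so $u$ and $ux$ have the same left descents in $I$. Kilmoyer's theorem says that
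\begin{equation}\label{eq.kilmoyer}
W_I\cap xW_Jx\inv=W_K,\qquad\text{where } K=I\cap xJx\inv .
\end{equation}
The following consequence is part of a theorem of Howlett.

\begin{lem}\label{lem.howlett}
If $u\in W_I$ has no right descent in $K$, then $ux$ has no right descent in $J$.
\end{lem}
\begin{proof}
Suppose $t\in J$ is a right descent of $ux$. Since $\ell(xt)>\ell(x)$, the exchange property gives $uxt=u'x$ with $u'\in W_I$ shorter than $u$. Then $u\inv u'=xtx\inv$ lies in $W_K$ by \eqref{eq.kilmoyer}. But $u$ is the shortest element of $uW_K$.
\end{proof}

\subsection{Faces}\label{ss.faces}

Suppose $W$ is finite, acting as a reflection group on a Euclidean space. The reflecting hyperplanes cut the space into relatively open \emph{faces}. We count the intersection of all the hyperplanes as a face. The stabilizer $W_F$ of a face $F$ is also the stabilizer of each point of $F$.

As a $W$-set, the set of faces is $\bigsqcup_{I\subset S}W/W_I$. Hence the orbits of $W$ on pairs of faces correspond to the triples $(I,J,C)$ with $C\in W_I\backslash W/W_J$. The orbit of $(I,J,C)$ contains the pair $(W_I,xW_J)$, whose stabilizer is the group $W_K$ in \eqref{eq.kilmoyer}.

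A \emph{parabolic subgroup} is a group of the form $W_F$. It is the direct product of nontrivial irreducible parabolic subgroups, its \emph{components}. We write $V_P$ for the span of the roots of a parabolic subgroup $P$. Distinct components have orthogonal spans. For $w\in W$ we write $V_w$ for the orthogonal complement of the fixed space of $w$.

\part{Exact formulas}

\section{The sign rule}\label{s.sign}

In this section $(W,S)$ need not be finite. We fix a parabolic double coset $C$ with minimal element $x$.

\begin{lem}\label{lem.absorb}
Let $(I,J)$ be a presentation of $C$, and let $s\in S\setminus I$ satisfy $sC=C$. Then the component $X$ of $I\cup\{s\}$ containing $s$ satisfies $x\inv Xx\subset J$.
\end{lem}
\begin{proof}
The pair $(I\cup\{s\},J)$ is also a presentation of $C$. Let $t\in X$, choose a shortest path $s=t_0,t_1,\dots,t_m=t$ in the Coxeter graph of $X$, and put $u=t_0t_1\cdots t_m$. No braid relation applies to this word. So $s$ is the only left descent of $u$, and $t$ is its only right descent. In particular the element $ux\in C$ has no left descent in $I$.

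Suppose $x\inv tx\notin J$. Lemma~\ref{lem.howlett}, applied to $(I\cup\{s\},J)$, shows that $ux$ has no right descent in $J$. Then $ux$ is the minimal element of $C$, which is absurd since $u\neq e$.
\end{proof}

\begin{lem}\label{lem.sub}
Let $(I,J)$ be a presentation of $C$, and let $I'\subset I$ and $J'\subset J$. Then $(I',J')$ is a presentation of $C$ if and only if the following hold.
\begin{enumerate}
\item\label{sub1} Each component $X$ of $I$ with $X\not\subset I'$ satisfies $x\inv Xx\subset J'$.
\item\label{sub2} Each component $Y$ of $J$ with $Y\not\subset J'$ satisfies $xYx\inv\subset I'$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $(I',J')$ is a presentation and $s\in X\setminus I'$. Then $(I\setminus\{s\},J')$ is a presentation and $sC=C$, so Lemma~\ref{lem.absorb} gives \eqref{sub1}. Inverting $C$ gives \eqref{sub2}.

Conversely, assume \eqref{sub1} and \eqref{sub2}. Let $I_0$ be the union of the components of $I$ contained in $I'$, and define $J_0$ in the same way. Let $X$ be a component of $I$ outside $I_0$. The connected set $x\inv Xx$ lies in a component $Y$ of $J$. If $Y\not\subset J'$, then \eqref{sub2} gives $X\subset I'$, which is false. Hence $x\inv Xx\subset J_0$. By symmetry, $x(J\setminus J_0)x\inv\subset I_0$. Therefore
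\[
C=W_{I_0}W_{I\setminus I_0}\,x\,W_{J\setminus J_0}W_{J_0}=W_{I_0}\,x\,W_{J\setminus J_0}W_{J_0}=W_{I_0}xW_{J_0}.
\]
For the second equality, move $W_{I\setminus I_0}$ through $x$ into $W_{J_0}$, which commutes with $W_{J\setminus J_0}$. For the third, move $W_{J\setminus J_0}$ through $x$ into $W_{I_0}$. Since $I_0\subset I'$ and $J_0\subset J'$, the claim follows.
\end{proof}

\begin{prop}\label{prop.alt}
For each presentation $(I,J)$ of $C$ we have
\[
\omega(I,J,C)=\sum_{(I',J')}(-1)^{|I\setminus I'|+|J\setminus J'|},
\]
where the sum is over the presentations of $C$ with $I'\subset I$ and $J'\subset J$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem.sub}, the set $I'$ contains every component of $I$ which is not contained in $K$. The other components of $I$ are the components $X$ of $K$ with $a(X)=1$. The same applies on the right with $b(X)=1$. We go through the components $X$ of $K$ and write $X'=x\inv Xx$.

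If $a(X)=b(X)=0$, then $X\subset I'$ and $X'\subset J'$ are forced.

If $a(X)=1$ and $b(X)=0$, then $X'$ is a proper subset of a component $Y$ of $J$. We cannot have $xYx\inv\subset I$, since this set is connected and strictly contains the component $X$. So $Y\subset J'$ is forced, and $I'\cap X$ is arbitrary. The alternating sum over $I'\cap X$ is $0$. The case $a(X)=0$, $b(X)=1$ is symmetric.

If $a(X)=b(X)=1$, the condition is that $X\subset I'$ or $X'\subset J'$. The alternating sum over each of these two alternatives is $0$, and over their intersection it is $1$. So the total is $-1$.

The choices for distinct components of $K$ are independent, and in each case the factor is $1-a(X)-b(X)$.
\end{proof}

\begin{thm}\label{thm.sign}
We have $\sum_{(I,J)}\omega(I,J,C)=1$, where the sum is over the presentations of $C$.
\end{thm}
\begin{proof}
Put $I^*=\{s\in S\mid sC=C\}$ and $J^*=\{s\in S\mid Cs=C\}$. Every presentation $(I',J')$ is contained in $(I^*,J^*)$, and every pair between $(I',J')$ and $(I^*,J^*)$ is a presentation. Insert Proposition~\ref{prop.alt} and sum over $(I,J)$ first. The inner sum is an alternating sum over a Boolean interval, so it vanishes unless $(I',J')=(I^*,J^*)$.
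\end{proof}

\section{Finite Coxeter groups}\label{s.finite}

From now on $W$ is finite.

\begin{defn}
A \emph{marking} is a triple $\mk=(\cA,\cB,w)$, where $w\in W$ and $\cA,\cB$ are disjoint sets of nontrivial irreducible parabolic subgroups. We require the spaces $V_w$ and $V_X$, for $X\in\cA\cup\cB$, to be pairwise orthogonal. The \emph{weight} of $\mk$ is
\[
\wt(\mk)=\prod_{X\in\cA\cup\cB}(-|X|).
\]
We denote by $\varphi_\cA(\mk)$ the number of faces $F$ such that $W_F$ contains $w$, contains every member of $\cB$, and has every member of $\cA$ as a component. Exchanging the roles of $\cA$ and $\cB$ defines $\varphi_\cB(\mk)$.
\end{defn}

\begin{thm}\label{thm.finite}
For every finite Coxeter group,
\[
p(W)=\frac1{|W|}\sum_{\mk}\wt(\mk)\,\varphi_\cA(\mk)\,\varphi_\cB(\mk).
\]
\end{thm}
\begin{proof}
Consider a pair of faces $(F,G)$ and let $P=W_F\cap W_G$. For a component $X$ of $P$, let $a(X)$ and $b(X)$ indicate whether $X$ is a component of $W_F$ and of $W_G$. This agrees with Definition~\ref{def.sign} by Section~\ref{ss.faces}. The orbit of $(F,G)$ has $|W|/|P|$ elements, and $|P|$ is the product of the orders of the components. So Theorem~\ref{thm.sign} gives
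\[
|W|\,p(W)=\sum_{(F,G)}\ \prod_X\bigl(|X|-a(X)|X|-b(X)|X|\bigr).
\]
Expand the product. A term consists of disjoint sets $\cA,\cB$ of components of $P$, with $a=1$ on $\cA$ and $b=1$ on $\cB$, and of an element $w$ in the product of the remaining components. That product is the set of $w\in P$ with $V_w\perp V_X$ for all $X\in\cA\cup\cB$. So $(\cA,\cB,w)$ is a marking, it appears with its weight, and $F$ and $G$ are counted by $\varphi_\cA$ and $\varphi_\cB$.

Conversely, let $\mk$ be a marking, and let $F$ and $G$ be counted by $\varphi_\cA(\mk)$ and $\varphi_\cB(\mk)$. A component of $W_F$ which is contained in $W_G$ is a component of $P$, and the same holds with $F$ and $G$ exchanged. Hence $\mk$ appears in the expansion for $(F,G)$.
\end{proof}

\begin{rem}\label{rem.burnside}
The markings with $\cA=\cB=\emptyset$ contribute $\tilde p(W)$, by Burnside's lemma.
\end{rem}

\section{Types $A$, $B$ and $D$}\label{s.classical}

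In this section $W_n$ is one of $S_n$, $B_n$, $D_n$, acting on $\mathbb R^n$ by signed permutations, with $n\geq 2$ in type $D$. We put $\varepsilon=1$ in type $A$ and $\varepsilon=2$ in types $B$ and $D$. We write $(n)_k=n(n-1)\cdots(n-k+1)$.

\subsection{Counting faces}

For a polynomial $q$ put $\av{q}=\sum_{j\ge0}2^{-j-1}q(j)$. Then $\av{\binom jr}=1$ for all $r\ge0$. For $a,k\ge 0$ define
\begin{align*}
f_{a,k}&=2^{-a}\av{(j+1)\cdots(j+a)\,j^k},\\
g_{a,k}&=\av{(j+1)\cdots(j+a)\,(2j+1)^k},\\
h_{a,k}&=\av{(j+1)\cdots(j+a)\,(2j)^k}=2^{a+k}f_{a,k}.
\end{align*}
These numbers are taken to be $0$ if an index is negative. In type $A$ we call a coordinate of a point \emph{isolated} if it differs from all other coordinates. In type $B$ we call it isolated if it is nonzero and its absolute value differs from all the others.

\begin{lem}\label{lem.fgh}
Fix $a$ of the $N=a+k$ coordinates. They are all isolated on exactly $f_{a,k}$ faces of $S_N$ and on exactly $g_{a,k}$ faces of $B_N$. Of the latter faces, $h_{a,k}$ have no zero coordinate.
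\end{lem}
\begin{proof}
A face of $S_N$ with $r$ distinct values contains $\binom jr$ points of $\{1,\dots,j\}^N$. A face of $B_N$ with $r$ distinct nonzero absolute values contains $\binom jr$ points of $\{-j,\dots,j\}^N$. So we may count points and then apply $\av{\cdot}$. The three point counts are
\[
(j)_a(j-a)^k,\qquad 2^a(j)_a(2(j-a)+1)^k,\qquad 2^a(j)_a(2(j-a))^k .
\]
Now replace $j$ by $j+a$.
\end{proof}

Call a face of $B_n$ \emph{redundant} if on it the minimum of the $|v_i|$ is nonzero and is attained only once.

\begin{lem}\label{lem.Dfaces}
Each face of $D_n$ contains exactly one face of $B_n$ which is not redundant. The two faces have the same stabilizer in $D_n$.
\end{lem}
\begin{proof}
A face of $D_n$ is given by the signs of all $v_i\pm v_j$. If the minimum of the $|v_i|$ is attained twice or more, these signs determine the signs of all $v_i$, and the face is a face of $B_n$. If it is attained only at $i$, they determine everything except the sign of $v_i$. The face is then a union of three faces of $B_n$, and only the one with $v_i=0$ is not redundant. The last claim holds because a face has the same stabilizer as each of its points.
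\end{proof}

\subsection{Markings}

A nontrivial irreducible parabolic subgroup of $W_n$ is supported on a set $T$ of $s$ coordinates, and is of one of two kinds.
\begin{itemize}
\item A \emph{block} is the reflection group with roots $\sigma_ie_i-\sigma_je_j$ for $i\ne j$ in $T$. Here $s\geq2$, and the $\sigma_i$ are signs, all positive in type $A$. There are $\varepsilon^{s-1}$ blocks on $T$, each of order $s!$.
\item A \emph{zero group} is the group $B_T$ with $s\ge1$ in type $B$, or the group $D_T$ with $s\geq3$ in type $D$.
\end{itemize}
In types $B$ and $D$, the stabilizer of a point has one block for each repeated nonzero absolute value, and has the factor $B_Z$ or $D_Z$ on the set $Z$ of zero coordinates. Note that for $|Z|=2$ the group $D_Z$ is a product of two blocks.

A marking is \emph{plain} if the members of $\cA\cup\cB$ have disjoint supports and $w$ fixes $e_i$ for every $i$ in these supports. In type $D$, a \emph{double pair} is a set of two coordinates on which one of the two blocks belongs to $\cA$ and the other to $\cB$.

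\begin{lem}\label{lem.plain}
In Theorem~\ref{thm.finite} it is enough to sum over the plain markings and, in type $D$, the markings which have one double pair and are otherwise plain.
\end{lem}
\begin{proof}
Let $X\in\cA\cup\cB$ have support $T$. If $X$ is a zero group, then $V_X=\mathbb R^T$. So no other member meets $T$, and $w$ fixes $\mathbb R^T$.

Let $X$ be a block. After changing signs we may assume that its roots are the $e_i-e_j$. The roots $e_i-e_j$ and $e_i\pm e_k$ can be orthogonal only if $k=j$. So another block can meet $T$ only if $T=\{i,j\}$ and that block has the root $e_i+e_j$. Also $w$ fixes each $e_i-e_j$. So either $w$ fixes $\mathbb R^T$, or $T=\{i,j\}$ and $w$ acts on $\mathbb R^T$ as the reflection in $e_i+e_j$. Call $T$ an \emph{overlap} in these two exceptional cases. There are no overlaps in type $A$.

Suppose a marking with an overlap $T$ has a nonzero term. Then both faces vanish on $T$, and $X$ is a component of the stabilizer of one of them. In type $B$ this is impossible. In type $D$ it says that the zero set of that face is exactly $T$, so there is only one overlap.

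Fix the marking outside $T$. There are two markings in which one block on $T$ lies in $\cA$ and $w$ acts as the reflection of the other, and in each of them $T$ contributes $-2$ to the weight. There is one marking with both blocks in $\cA$, in which $T$ contributes $4$. The three markings impose the same conditions on the faces, so their terms cancel. The same holds for $\cB$. What remains is the double pair.
\end{proof}

A marking as in Lemma~\ref{lem.plain} splits $\{1,\dots,n\}$ into \emph{pieces}. These are the supports of the members of $\cA\cup\cB$ and the cycles of $w$ on the remaining coordinates. A cycle is positive or negative according to the product of its signs. In type $D$ the number of negative cycles is even. Put
\[
L=-\log(1-z),\qquad M=\frac{z^2}{1-z}.
\]
The following table gives the total weight of the pieces of each kind on a fixed set of size $s$. The last column is the sum over $s$ of this weight times $z^s/(\varepsilon^ss!)$. The rows for blocks and zero groups occur once for $\cA$ and once for $\cB$.
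\begin{equation}\label{eq.table}
\begin{array}{l|l|l}
\text{kind}&\text{weight}&\text{series}\\ \hline
\text{positive cycle}&\varepsilon^{s-1}(s-1)!&L/\varepsilon\\
\text{block}&-\varepsilon^{s-1}s!&-M/\varepsilon\\
\text{negative cycle (types $B$, $D$)}&2^{s-1}(s-1)!&L/2\\
\text{zero group (type $B$)}&-2^ss!&-z/(1-z)\\
\text{zero group (type $D$)}&-2^{s-1}s!&-zM/2\\
\text{double pair (type $D$)}&8&z^2
\end{array}
\end{equation}
We call the last four kinds \emph{null}, since both faces vanish on them. A zero group or a double pair has to be the entire zero set of one of the faces. So if it is present, the term vanishes unless it is the only null piece. We call a marking as in Lemma~\ref{lem.plain} \emph{admissible} if it obeys this restriction.

For an admissible marking, let $a$ and $b$ be the numbers of blocks in $\cA$ and $\cB$, not counting a double pair. Let $c$ be the number of positive cycles. Let $\alpha$ and $\beta$ count those of the $a$ and $b$ blocks that have size two, and let $\gamma$ count the positive cycles of size one. Put
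\[
d_{a,k}(\alpha,\gamma)=g_{a,k}-2\gamma\,h_{a,k-1}+\alpha\,h_{a-1,k}.
\]

\begin{prop}\label{prop.counts}
For an admissible marking we have
\[
\varphi_\cA=\begin{cases}
f_{a,b+c}&\text{in type $A$,}\\
h_{a,b+c}&\text{if $\cA$ contains a zero group or there is a double pair,}\\
d_{a,b+c}(\alpha,\gamma)&\text{in type $D$ if there is no null piece,}\\
g_{a,b+c}&\text{otherwise.}
\end{cases}
\]
The formula for $\varphi_\cB$ is symmetric.
\end{prop}
\begin{proof}
The space fixed by $w$ and by all members of $\cA\cup\cB$ has one coordinate for each of the $N=a+b+c$ pieces which are not null. In these coordinates, the faces of $S_n$ or $B_n$ contained in it are the faces of $S_N$ or $B_N$. In type $D$ we count the faces of $B_n$ which are not redundant, by Lemma~\ref{lem.Dfaces}.

A block is a component of the stabilizer exactly when its coordinate is isolated, with one exception. In type $D$, a block of size two is also a component when it is the whole zero set. The exception cannot occur in the presence of a null piece, and then no face is redundant either. A zero group, or a block of a double pair, is a component exactly when none of the $N$ coordinates vanishes. Lemma~\ref{lem.fgh} now gives every case except the third.

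In the third case we start from $g_{a,b+c}$. The minimum on a redundant face is attained at a positive cycle of size one, with either sign, and the other $N-1$ coordinates are nonzero. So we subtract $2\gamma h_{a,b+c-1}$. We then add the faces whose zero set is one of the $\alpha$ blocks of size two in $\cA$. There are $\alpha h_{a-1,b+c}$ of them, and none is redundant.
\end{proof}

\subsection{The formulas}

Put
\[
T_{a,b,c}=\frac{(L/\varepsilon)^c\,(-M/\varepsilon)^{a+b}}{a!\,b!\,c!}.
\]
In type $D$ we also need its refinement by $\alpha,\beta,\gamma$, namely
\[
T_{a,b,c}^{\alpha,\beta,\gamma}=\frac{z^{\gamma}(L-z)^{c-\gamma}\,(-z^2)^{\alpha+\beta}(-zM)^{a+b-\alpha-\beta}}{2^{a+b+c}\,\alpha!\,(a-\alpha)!\,\beta!\,(b-\beta)!\,\gamma!\,(c-\gamma)!}.
\]

\begin{thm}\label{thm.classical}
With sums over $a,b,c\geq0$, and over $0\le\alpha\le a$, $0\le\beta\le b$, $0\le\gamma\le c$ where these occur, we have
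\begin{align}
p(S_n)&=[z^n]\sum T_{a,b,c}\,f_{a,b+c}\,f_{b,a+c},\label{eq.pA}\\
p(B_n)&=[z^n]\sum T_{a,b,c}\Bigl(\frac{g_{a,b+c}}{\sqrt{1-z}}-\frac{2z\,h_{a,b+c}}{1-z}\Bigr)g_{b,a+c},\label{eq.pB}\\
p(D_n)&=2\,[z^n]\,(\Sigma_1+\Sigma_2),\label{eq.pD}
\end{align}
where
\begin{align*}
\Sigma_1&=\sum T^{\alpha,\beta,\gamma}_{a,b,c}\,d_{a,b+c}(\alpha,\gamma)\,d_{b,a+c}(\beta,\gamma),\\
\Sigma_2&=\sum T_{a,b,c}\Bigl(\bigl(\cosh\tfrac L2-1\bigr)g_{a,b+c}\,g_{b,a+c}-zM\,h_{a,b+c}\,g_{b,a+c}+z^2h_{a,b+c}\,h_{b,a+c}\Bigr).
\end{align*}
Each formula can be evaluated in time polynomial in $n$.
\end{thm}
\begin{proof}
We apply the exponential formula to \eqref{eq.table}, and insert Proposition~\ref{prop.counts} in Theorem~\ref{thm.finite}. The order of $W_n$ is $\varepsilon^nn!$, except that $|D_n|$ is half of this. The blocks and positive cycles contribute $T_{a,b,c}$ or its refinement.

In type $B$, the null pieces are either any number of negative cycles, with series $e^{L/2}=(1-z)^{-1/2}$, or one zero group. A zero group in $\cA$ and a zero group in $\cB$ give equal sums, by exchanging $a$ and $b$.

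In type $D$, the sum $\Sigma_1$ accounts for the markings without null pieces. The three terms of $\Sigma_2$ account for a positive even number of negative cycles, for one zero group, and for one double pair.

Only indices with $a+b+c\le n$ contribute, so there are $O(n^6)$ terms. The numbers $f$, $g$, $h$ are found by expanding polynomials of degree at most $n$ in the basis $\binom jr$. The rest is multiplication of series truncated at degree $n$, whose rational coefficients have polynomially many digits.
\end{proof}

\begin{ex}
Formula \eqref{eq.pB} gives $p(B_2)=27$, as in Example~\ref{ex.B2}, and $p(B_3)=363$. Formula \eqref{eq.pD} gives $p(D_2)=9=p(S_2)^2$ and
\[
p(D_3)=2\Bigl(\frac{1309}{16}+\frac{27}{16}\Bigr)=167,
\]
which is also the value of $p(S_4)$ given by \eqref{eq.pA}.
\end{ex}

\part{Asymptotics}

\section{The expansion to all orders}\label{s.expansion}

We keep the notation of Section~\ref{s.classical} and put
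\[
\theta=\lambda/\varepsilon,\qquad \mu=\varepsilon\theta^2/2 .
\]
Thus $\mu=\lambda^2/2$ in type $A$ and $\mu=\lambda^2/4$ in types $B$ and $D$.

\subsection{Face counts}

Let $\sigma_l(a)$ and $\sigma'_l(a)$ be the $l$-th elementary symmetric functions of $1,2,\dots,a$ and of $1,3,\dots,2a-1$. For fixed $l$ both are polynomials in $a$, and both are at most $a^{2l}$.

\begin{lem}\label{lem.faceasym}
Let $N=a+k$. Up to factors $1+O(2^{-k})$, uniformly in $a$, we have
\begin{align*}
2^af_{a,k}&\approx\frac{N!\,\lambda^{-N}}{2\lambda}\sum_{l=0}^a\frac{\sigma_l(a)\lambda^l}{(N)_l},&
2^ah_{a,k}&\approx\frac{N!\,(\lambda/2)^{-N}}{2\lambda}\sum_{l=0}^a\frac{\sigma_l(a)\lambda^l}{(N)_l},\\
2^ag_{a,k}&\approx\frac{N!\,(\lambda/2)^{-N}}{\sqrt2\,\lambda}\sum_{l=0}^a\frac{\sigma'_l(a)(\lambda/2)^l}{(N)_l}.
\end{align*}
\end{lem}
\begin{proof}
The exponential generating functions of $\av{j^i}$ and $\av{(2j+1)^i}$ are $1/(2-e^z)$ and $e^z/(2-e^{2z})$. They have simple poles at $\lambda$ and $\lambda/2$ respectively, and their other poles are more than nine times as far from the origin. Hence
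\[
\av{j^i}=\frac{i!\,\lambda^{-i}}{2\lambda}\bigl(1+O(2^{-i})\bigr),\qquad
\av{(2j+1)^i}=\frac{i!\,(\lambda/2)^{-i}}{\sqrt2\,\lambda}\bigl(1+O(2^{-i})\bigr).
\]
Now expand
\[
(j+1)\cdots(j+a)=\sum_l\sigma_l(a)j^{a-l}=2^{-a}\sum_l\sigma'_l(a)(2j+1)^{a-l}.
\]
All coefficients are positive and only exponents $i\ge k$ occur, so the relative errors are preserved.
\end{proof}

\subsection{Profiles}

The \emph{profile} $\pi$ of an admissible marking is the multiset of the kinds and sizes of its pieces, leaving out the positive cycles of size one. Let $m=m(\pi)$ be the sum of these sizes, so that $\gamma=n-m$. Let $N=a+b+c$ as before, and define
\[
r=n-N,\qquad \delta=2r-m .
\]
Both numbers depend only on $\pi$ and are additive over its pieces. A null piece of size $s$ contributes $s$ to both. Any other piece in $\pi$ contributes $s-1$ to $r$ and $s-2$ to $\delta$. In particular $\delta\geq0$. The pieces with $\delta=0$ are the positive cycles and the blocks of size two.

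For a kind and size $\kappa$, let $\rho_\kappa$ be the weight in \eqref{eq.table} divided by $s!$. Note that $|\rho_\kappa|\le2^s$. The markings with profile $\pi$ have total weight $(n)_m\,\rho(\pi)$, where
\[
\rho(\pi)=\prod_\kappa\frac{\rho_\kappa^{\,k_\kappa}}{k_\kappa!}
\]
and $k_\kappa$ is the multiplicity of $\kappa$ in $\pi$. By Proposition~\ref{prop.counts}, they all have the same face counts. So Theorem~\ref{thm.finite} reads
\begin{equation}\label{eq.profiles}
\frac{|W_n|\,p(W_n)}{(n!\,\theta^{-n})^2}=\sum_\pi t_n(\pi),\qquad
t_n(\pi)=\frac{(n)_m\,\rho(\pi)\,\varphi_\cA\,\varphi_\cB}{(n!\,\theta^{-n})^2},
\end{equation}
where $t_n(\pi)=0$ for $m>n$.

\begin{lem}\label{lem.tail}
Fix $R\geq 0$. The profiles with $\delta>R$ or $r>\log^2n$ contribute $O(n^{-R-1})$ to $\sum_\pi|t_n(\pi)|$.
\end{lem}
\begin{proof}
Each face count is at most the total number of faces of $S_N$ in type $A$, and of $B_N$ in types $B$ and $D$. This is $O(N!\,\theta^{-N})$ by Lemma~\ref{lem.faceasym}. We have $n!/N!=(n)_r\geq(n/3)^r$, $(n)_m\le n^m$ and $\theta<1$. Hence
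\[
|t_n(\pi)|=O\bigl(|\rho(\pi)|\,9^r\,n^{-\delta}\bigr)
\]
uniformly in $\pi$. There are at most seven kinds of pieces of each size, so
\[
\sum_\pi|\rho(\pi)|\,18^r\,40^{-\delta}\le\exp\Bigl(7\sum_{s\ge1}36^s\,40^{\,2-s}\Bigr)<\infty .
\]
For $n\geq40$ it follows that the profiles with $\delta>R$ contribute $O((40/n)^{R+1})$, and that those with $r>\log^2n$ contribute $O(2^{-\log^2n})$.
\end{proof}

\subsection{The main terms}

Write a profile as $(\tau,u,\alpha,\beta)$. Here $\tau$ consists of the pieces with $\delta>0$, and $u$ is the number of positive cycles of size two. Admissibility is a condition on $\tau$ alone, and there are finitely many $\tau$ with $\delta\le R$. We fix $\tau$, so that $r$, $m$, $a$ and $b$ are affine functions of $(u,\alpha,\beta)$.

\begin{defn}
A function $\psi(n;u,\alpha,\beta)$ is \emph{regular} if there are polynomials $P_0,P_1,\dots$ in $u,\alpha,\beta$ with the following property. For every $R$ there is an exponent $D$ such that
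\[
\psi=\sum_{i=0}^RP_i\,n^{-i}+O\bigl((1+r)^Dn^{-R-1}\bigr)
\]
for large $n$, uniformly in the range $r\le\log^2n$.
\end{defn}

Sums and products of regular functions are regular.

\begin{lem}\label{lem.regular}
We have
\[
t_n(\tau,u,\alpha,\beta)=\rho(\tau)\,\theta^{2r(\tau)}\,2^{-a(\tau)-b(\tau)}\;n^{-\delta}\;\frac{\mu^u(-\mu)^{\alpha+\beta}}{u!\,\alpha!\,\beta!}\;\psi_\tau ,
\]
where
\[
\psi_\tau=\frac{n^\delta\,(n)_m}{(n)_r^2}\cdot\frac{2^a\varphi_\cA}{N!\,\theta^{-N}}\cdot\frac{2^b\varphi_\cB}{N!\,\theta^{-N}}
\]
is regular. For $\tau=\emptyset$ its leading polynomial $P_0$ is the constant $\eta^2$, where
\[
\eta=\frac1{2\lambda},\qquad\frac1{\sqrt2\,\lambda},\qquad\frac1{\sqrt2\,\lambda}-\frac12
\]
in types $A$, $B$, $D$ respectively.
\end{lem}
\begin{proof}
The identity restates \eqref{eq.profiles}. Indeed, a positive cycle of size two has $\rho_\kappa\theta^2=\mu$, and a block of size two has $\rho_\kappa\theta^2/2=-\mu$.

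For $k$ equal to $m$ or $r$, the logarithm of $n^{-k}(n)_k$ is $-\sum_{i\geq1}\frac1{in^i}\sum_{j<k}j^i$. The power sums are polynomials in $k$, and $k^2/n\to0$ in our range. So $n^{-k}(n)_k$ and its reciprocal are regular with leading polynomial $1$. The same is then true of the first factor of $\psi_\tau$.

For the other two factors we use Lemma~\ref{lem.faceasym}, whose relative error is $O(2^{-n/2})$ in our range. For fixed $l$ the function $n^l/(N)_l$ is regular. The terms with $l>R$ add up to $O(a^{2R+2}n^{-R-1})$, since $(N)_l\ge(n/2)^l$. This proves regularity for the counts $f$, $g$ and $h$, and the term $l=0$ gives $\eta$ in types $A$ and $B$.

In $d_{a,b+c}(\alpha,\gamma)$ the two terms involving $h$ have index sum $N-1$, so each has an extra factor $\theta/N$. The functions $\gamma/N=(n-m)/(n-r)$ and $\alpha/N$ are regular, with leading polynomials $1$ and $0$. So the normalized count is regular, with leading polynomial
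\[
\frac1{\sqrt2\,\lambda}-\frac{2\theta}{2\lambda}=\frac1{\sqrt2\,\lambda}-\frac12 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm.asymptotic}
In each of the types $A$, $B$, $D$ there are constants $k_0,k_1,\dots$ such that for every $R\geq0$,
\[
p(W_n)=\frac{(n!\,\theta^{-n})^2}{|W_n|}\Bigl(\sum_{i=0}^R\frac{k_i}{n^i}+O(n^{-R-1})\Bigr).
\]
The first constant is $k_0=\eta^2e^{-\mu}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem.tail} we may restrict \eqref{eq.profiles} to $\delta\le R$ and $r\le\log^2n$. For each of the finitely many $\tau$, insert the expansion of $\psi_\tau$ from Lemma~\ref{lem.regular}. For any polynomial $P$ the series
\[
\sum_{u,\alpha,\beta\geq0}\frac{\mu^u(-\mu)^{\alpha+\beta}}{u!\,\alpha!\,\beta!}\,P(u,\alpha,\beta)
\]
converges absolutely, and its part with $r>\log^2n$ is smaller than any power of $1/n$. So the error terms add up to $O(n^{-R-1})$, and each main term may be summed over all $u,\alpha,\beta$. This gives the expansion. Only $\tau=\emptyset$ contributes to $k_0$, and it gives $\eta^2e^{\mu-2\mu}$.
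\end{proof}

The factor $(n!\,\theta^{-n})^2/|W_n|$ equals $n!\,\lambda^{-2n}$, $2^nn!\,\lambda^{-2n}$ and $2^{n+1}n!\,\lambda^{-2n}$ in the three types. This gives the constants $K_A$, $K_B$ and $K_D$ of Theorem~\ref{thm.introasym}.

\begin{cor}
The average number of presentations of a parabolic double coset tends to $e^{\lambda^2}$ in type $A$, and to $e^{\lambda^2/2}$ in types $B$ and $D$.
\end{cor}
\begin{proof}
The average is $\tilde p(W_n)/p(W_n)$. By Remark~\ref{rem.burnside}, we obtain $\tilde p(W_n)$ by keeping only the profiles with $\cA=\cB=\emptyset$. The proof above then gives $\eta^2e^{\mu}$ in place of $k_0$, so the ratio tends to $e^{2\mu}$.
\end{proof}

\section{The second term in type $A$}\label{s.second}

In this section $W_n=S_n$, so that $\theta=\lambda$, $\mu=\lambda^2/2$ and $k_0=K_A$.

\begin{prop}\label{prop.second}
We have
\[
\frac{k_1}{k_0}=\frac{\lambda^2}{2}-\lambda^3-\frac{11\lambda^4}{12}+\frac{\lambda^5}{4}.
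\]
In particular Browning's conjecture \eqref{eq.conj} holds, with $c_A=-k_1$.
\end{prop}
\begin{proof}
Only the $\tau$ with $\delta\le1$ contribute to $k_1$.

First let $\tau=\emptyset$, so that $r=u+\alpha+\beta$ and $m=2r$. We have
\[
\sum_{j<2r}j-2\sum_{j<r}j=r^2\qquad\text{and}\qquad\sigma_1(\alpha)=\binom{\alpha+1}2 .
\]
So the expansion of $\psi_\emptyset$ begins with
\[
\eta^2\Bigl(1+\frac1n\Bigl(-r^2+\lambda\binom{\alpha+1}2+\lambda\binom{\beta+1}2\Bigr)\Bigr).
\]
Consider the linear functional
\[
E(P)=e^{\mu}\sum_{u,\alpha,\beta}\frac{\mu^u(-\mu)^{\alpha+\beta}}{u!\,\alpha!\,\beta!}\,P(u,\alpha,\beta).
\]
It sends each of $(\alpha)_k$, $(\beta)_k$ and $(r)_k$ to $(-\mu)^k$. Hence $E(r^2)=\mu^2-\mu$ and $E\binom{\alpha+1}2=\mu^2/2-\mu$. The contribution of $\tau=\emptyset$ to $k_1/k_0$ is therefore
\[
\mu-\mu^2+\lambda\mu^2-2\lambda\mu=\frac{\lambda^2}2-\lambda^3-\frac{\lambda^4}4+\frac{\lambda^5}4 .
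\]

There are three $\tau$ with $\delta=1$. They consist of one cycle of size three, one block of size three in $\cA$, and one block of size three in $\cB$. For each of them $\psi_\tau$ has leading polynomial $\eta^2$. The factors $\rho(\tau)\,\lambda^{2r(\tau)}\,2^{-a(\tau)-b(\tau)}$ are $\lambda^4/3$, $-\lambda^4/2$ and $-\lambda^4/2$. Together they add $-2\lambda^4/3$ to $k_1/k_0$, which gives the claim.
\end{proof}

\end{document}
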